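\documentclass{llncs}
\usepackage{times}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newcommand{\opt}{\text{{\sc opt}}}
\newcommand{\MPS}{{\rm MPS}}
\newcommand{\MPSO}{{\rm MPS$_{\rm opt}$}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Online Makespan Minimization with Known Optimum:\\
A Lower Bound of 7/5 for Bin Stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In online bin stretching, jobs arrive one at a time and must be placed on $m$ identical machines
by an algorithm that is told the optimum makespan in advance. Azar and Regev showed in 1998 that
no deterministic algorithm is better than $4/3$-competitive. Computer searches have since raised
this bound to values below $1.366$ for $3\leq m\leq 8$. For every $m\geq 9$ it has remained open
whether $4/3$ can be achieved.

We show that it cannot be achieved for any $m\geq 28$: every deterministic algorithm has a competitive
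ratio of at least $7/5$. The proof uses four fixed job sequences and one counting inequality.
The bound persists if the algorithm receives $\delta m$ additional machines, a reordering buffer
and a lookahead of $\delta m$ jobs, and $\delta m$ job migrations, for an absolute constant
$\delta>0$ and all large $m$.

Albers and Hellwig proved that a constant number of parallel schedules suffices for a ratio of
$4/3+\eps$. Our result therefore separates the two resources. A constant number of schedules,
built without any information on the input, gives a strictly better ratio than one schedule built
with exact knowledge of the optimum.
\end{abstract}

\section{Introduction}
In online makespan minimization a sequence $\sigma$ of jobs has to be distributed over $m$
identical machines. The processing time of a job is revealed on its arrival, and the job has to be
placed irrevocably before the next one is seen. The aim is to keep the makespan, the largest load of
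any machine, close to the optimum $\opt(\sigma)$. The problem goes back to Graham~\cite{G}.

An online algorithm faces two kinds of uncertainty. It does not know the scale $\opt(\sigma)$ of
the input, and it does not know how the jobs fit together. Azar and Regev~\cite{AR} isolated the
second difficulty by giving $\opt(\sigma)$ to the algorithm. They called this problem
{\em online bin stretching\/} and proved a lower bound of $4/3$ for all $m\geq 2$. The upper bound
for general $m$ has been improved repeatedly since then, but the lower bound has not moved. The
overview in~\cite{BLSSS} still lists $4/3$ for every $m\geq 9$.

The value $4/3$ also governs a second model. Albers and Hellwig~\cite{AH} allow an algorithm to
build several schedules and to output the best one. They show that constantly many schedules
yield a ratio of $4/3+\eps$, whereas any ratio below $4/3$ requires $\Omega(m)$ schedules.
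Their algorithm spends schedules on two tasks, guessing the optimum makespan and guessing how many
jobs of each size will arrive. For large $m$ it was not known whether the second task is needed at
all. A single schedule might have reached $4/3$ once the optimum is given. In this paper we prove
that it does not.

\vspace*{0.1cm}
{\bf Problem definition:}
As in~\cite{AH}, \MPS\ denotes makespan minimization with parallel schedules. Every arriving job is
assigned to a machine in each of the schedules, and the cost is the smallest final makespan.
\MPSO\ is the variant in which $\opt(\sigma)$ is announced before the first job arrives. Bin
stretching is \MPSO\ with a single schedule. An algorithm is {\em $\rho$-competitive\/} if its cost
is at most $\rho\cdot\opt(\sigma)$ for all $\sigma$. Bin stretching is often defined with an
announced upper bound on $\opt(\sigma)$ instead of the exact value. In our sequences the announced
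value is exact, so the results hold under both definitions. Algorithms are deterministic unless we
say otherwise.

\vspace*{0.1cm}
{\bf Our contribution:}
In Section~\ref{sec:lb} we prove that no bin stretching algorithm has a competitive ratio smaller
than $7/5$ if $m\geq 28$ or $m\in\{20,24,25\}$. To our knowledge this is the first bound above
$4/3$ for any $m\geq 9$. It is also larger than all the bounds found by computer for small $m$.
Since ratios below $7/5$ are achievable on three and on four machines~\cite{BSSV3,L}, bin
stretching on many machines is strictly harder than in these cases.

In Section~\ref{sec:aug} we show that the obstruction involves a constant fraction of the machines.
The bound of $7/5$ survives additional machines, a reordering buffer, lookahead and job migration,
all at the same time and each in an amount linear in $m$.

In Section~\ref{sec:mps} we derive the separation between parallel schedules and knowledge of the
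optimum. We also observe that $7/5$ is exactly the optimal ratio if all processing times are
multiples of $\opt(\sigma)/5$. We do not determine the optimal ratio for arbitrary processing times.
For large $m$ it now lies between $7/5$ and the upper bound of $139/93<1.495$ from~\cite{BLSSS}.

\vspace*{0.1cm}
{\bf Related work:}
Without advance information, the best deterministic ratio for large $m$ is at most
$1.9201$~\cite{FW}, and a lower bound of $1.887$ was recently announced~\cite{XT}. If the total
processing time is known, the optimal ratio for large $m$ is about $1.585$~\cite{AH2,KKG}.

For bin stretching, Kellerer et al.~\cite{KKST} showed that $4/3$ is optimal on two machines. For
general $m$, the ratio of $13/8$ obtained by Azar and Regev~\cite{AR} was improved to
$8/5$~\cite{CKK}, $11/7$~\cite{KK}, $26/17$~\cite{GKB} and $3/2$~\cite{BSSV}. B\"ohm et
al.~\cite{BLSSS} achieve $139/93$ for $m\geq 60000$. Ratios of $11/8$ and about $1.393$ are known for
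$m=3$ and $m=4$, respectively~\cite{BSSV3,L}.

The earlier lower bounds above $4/3$ come from searching a game tree for one value of $m$ at a time.
Gabay, Brauner and Kotov~\cite{GBK} introduced this method and obtained $19/14$ for $m=3,4$. B\"ohm
and Simon~\cite{BS} extended this bound to $m\leq 8$ and proved $56/41\approx 1.3659$ for $m=3$.
Lhomme et al.~\cite{LRCB} reached about $1.363$ for $m=6,7,8$.

Our proof draws on several known ideas. The lower bounds in~\cite{AH,AR} also start with $m$ equal
jobs and finish with large jobs that complete an optimal schedule. B\"ohm et al.~\cite{BLSSS} state,
as a necessary invariant, that an algorithm must keep a machine available for every very large job
that can still arrive. Lemma~\ref{lem:room} below consists of three instances of this principle.
Their algorithm, like that of~\cite{BSSV}, also reserves empty machines for pairs of jobs larger
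than $\opt(\sigma)/2$. Adding up constraints from several inputs with a common prefix, and checking
the sum on every possible content of a bin, is a standard method in online bin
packing~\cite{BBG,V}. What is new here is the family of inputs, together with the inequality
showing that an algorithm cannot meet all of these requirements at once.

\vspace*{0.1cm}
{\bf Notation:}
We scale processing times so that the optimum makespan is~5. An {\em $i$-job\/} is a job of
processing time $i$. The {\em load\/} of a machine is the total processing time of its jobs. All
processing times will be integers. Hence an algorithm with a competitive ratio smaller than $7/5$
has to produce a makespan of at most~6.

\section{A lower bound of 7/5 for a single schedule}\label{sec:lb}

We first explain the idea, assuming that $m$ is a multiple of~20. The input starts with $m$ 1-jobs.
Since $m$ 4-jobs might follow, no machine may receive three of them. Since $4m/5$ 5-jobs might
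follow, at most $m/5$ machines may receive two. Consequently at most $m/5$ machines stay empty.

Next $m/2$ 2-jobs arrive. Now $3m/4$ 4-jobs might follow, so at most $m/4$ machines may reach a load
of~3. The natural response is to place the 2-jobs in pairs on $m/4$ machines. However, the input may
also end with $m$ 3-jobs. A machine with a pair of 2-jobs cannot take a 3-job, and only an empty
machine can make up for this by taking two. So $m/4$ empty machines are needed while only $m/5$
exist. Lemma~\ref{lem:count} will show that no other placement of the 2-jobs does better.

\vspace*{0.1cm}
{\bf Description of the job sequences:}
Let $n$ be an integer with $3\leq n\leq m$, and let $x=m-\lceil n/2\rceil$. We will choose $n=m$,
except when $m=31$. Let $\sigma_1$ consist of $n$ 1-jobs and let $\sigma_2$ consist of $x$ 2-jobs.
Figure~\ref{fig:1} defines four sequences $\sigma_A,\sigma_B,\sigma_C,\sigma_D$. They do not depend
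on the algorithm.

\begin{figure}[h]
\fbox{
\begin{minipage}{11.7cm}
{\bf The four job sequences}\\[4pt]
$\sigma_A$: \ $\sigma_1$, followed by $m$ 4-jobs.\\[2pt]
$\sigma_B$: \ $\sigma_1$, followed by $m-\lceil n/5\rceil$ 5-jobs.\\[2pt]
$\sigma_C$: \ $\sigma_1\sigma_2$, followed by $m-\lceil x/2\rceil$ 4-jobs.\\[2pt]
$\sigma_D$: \ $\sigma_1\sigma_2$, followed by $m$ 3-jobs.
\end{minipage}
}
\caption{The inputs used in the lower bound}\label{fig:1}
\end{figure}

\begin{theorem}\label{th:main}
Let $m\geq 28$ or $m\in\{20,24,25\}$. Every deterministic online algorithm that knows the optimum
makespan and maintains a single schedule on $m$ machines has a competitive ratio of at least $7/5$.
\end{theorem}

The proof needs three lemmas. The first one shows that the announced optimum does not tell the four
sequences apart.

\begin{lemma}\label{lem:opt}
Each of $\sigma_A,\sigma_B,\sigma_C,\sigma_D$ has an optimum makespan of exactly~5 on $m$ machines.
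\end{lemma}
\begin{proof}
We give schedules of makespan at most~5.
\begin{itemize}
\item For $\sigma_A$, every machine receives one 4-job and at most one 1-job. This is possible
because $n\leq m$.
\item For $\sigma_B$, the 1-jobs occupy $\lceil n/5\rceil$ machines, at most five on each. Every
other machine receives one 5-job.
\item For $\sigma_C$, the 2-jobs occupy $\lceil x/2\rceil$ machines, at most two on each. Every
other machine receives one 4-job. All loads are now at most~4, and we add at most one 1-job to each
machine.
\item For $\sigma_D$, the 1-jobs occupy $\lceil n/2\rceil$ machines, at most two on each. Each of
the other $x$ machines receives one 2-job. All loads are now at most~2, and we add one 3-job to each
machine.
\end{itemize}
It remains to exclude a smaller makespan. Sequence $\sigma_B$ contains a 5-job. The total processing
times of $\sigma_A$, $\sigma_C$ and $\sigma_D$ are at least $4m+n$, $4m+n-2$ and $5m-1$,
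respectively. All three values exceed $4m$. As loads are integers, some machine has a load of at
least~5. \hspace*{\fill}{$\Box$}
\end{proof}

Given a schedule $S$, let $n_i(j)$ be the number of $i$-jobs on machine $M_j$. We define three sets
of machines,
\begin{align*}
A(S) &= \{M_j \mid n_1(j)\geq 3\},\\
B(S) &= \{M_j \mid n_1(j)\geq 2\},\\
C(S) &= \{M_j \mid n_1(j)+2n_2(j)\geq 3\}.
\end{align*}
These sets may overlap. Note that $A(S)$ and $B(S)$ depend only on the placement of $\sigma_1$, and
$C(S)$ depends only on the placement of $\sigma_1\sigma_2$.

The next two lemmas are stated for $m+r$ machines, where $r\geq 0$, because they will be used again
in Section~\ref{sec:aug}. The job sequences are always defined in terms of $m$. For
Theorem~\ref{th:main} only $r=0$ is needed. We first show that $\sigma_A$, $\sigma_B$ and $\sigma_C$
each force one of the sets to be small.

\begin{lemma}\label{lem:room}
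Let $S_A$, $S_B$ and $S_C$ be schedules of makespan at most~6 for $\sigma_A$, $\sigma_B$ and
$\sigma_C$, respectively, on $m+r$ machines. Then
$$|A(S_A)|\leq r, \qquad |B(S_B)|\leq \lceil n/5\rceil+r, \qquad |C(S_C)|\leq \lceil x/2\rceil+r.$$
\end{lemma}
\begin{proof}
Jobs of processing time at least~4 lie on distinct machines. In $S_A$, each of the $m$ machines
with a 4-job holds at most two 1-jobs and so is not in $A(S_A)$. In $S_B$, each of the
$m-\lceil n/5\rceil$ machines with a 5-job holds at most one 1-job and so is not in $B(S_B)$. In
$S_C$, each of the $m-\lceil x/2\rceil$ machines with a 4-job has a further load of at most~2 and so
is not in $C(S_C)$. Subtracting these numbers from $m+r$ gives the three bounds.
\hspace*{\fill}{$\Box$}
\end{proof}

On the other hand, $\sigma_D$ cannot be scheduled if all three sets are small.

\begin{lemma}\label{lem:count}
Let $S$ be a schedule of makespan at most~6 for $\sigma_D$ on $m+r$ machines. Then
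$$2|A(S)|+|B(S)|+|C(S)| \ \geq\ n+x-m-2r.$$
\end{lemma}
\begin{proof}
Fix a machine $M_j$ and let $N(j)=n_1(j)+n_2(j)+n_3(j)$ be its number of jobs. Let
$a_j,b_j,c_j\in\{0,1\}$ indicate whether $M_j$ belongs to $A(S)$, $B(S)$ and $C(S)$, respectively.
We claim that
\begin{equation}\label{eq:machine}
N(j) \ \leq\ 2+2a_j+b_j+c_j.
\end{equation}
There are four cases.
\begin{enumerate}[(i)]
\item $n_1(j)\geq 3$. Then $a_j=b_j=c_j=1$ and the right-hand side is~6. A machine of load at
most~6 holds at most six jobs.
\item $n_1(j)=2$ and $n_2(j)\geq 1$. Then $b_j=c_j=1$ and the right-hand side is~4. The jobs other
than the 1-jobs have a total processing time of at most~4, so there are at most two of them.
\item $n_1(j)=2$ and $n_2(j)=0$. Then $b_j=1$ and the right-hand side is~3. There is room for at
most one 3-job.
\item $n_1(j)\leq 1$. Four jobs would cause a load of at least $1+2+2+2=7$, so $N(j)\leq 3$. If
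$N(j)\leq 2$, the claim holds. If $N(j)=3$, then at most one of the jobs is a 3-job, because two
3-jobs fill the machine. Hence at least two jobs are 1-jobs or 2-jobs, and at most one of these is
a 1-job. This implies $n_1(j)+2n_2(j)\geq 3$. Thus $c_j=1$ and the right-hand side is~3.
\end{enumerate}
Sequence $\sigma_D$ contains $n+x+m$ jobs. Summing~(\ref{eq:machine}) over all machines gives
$$n+x+m \ \leq\ 2(m+r)+2|A(S)|+|B(S)|+|C(S)|,$$
which is the desired inequality. \hspace*{\fill}{$\Box$}
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Suppose that an algorithm has a competitive ratio smaller than $7/5$, and let $S_A,S_B,S_C,S_D$ be
its schedules for the four sequences. By Lemma~\ref{lem:opt} each of them has a makespan of at
most~6, and the algorithm is given the same value~5 in all four runs. As it is deterministic and
online, it places $\sigma_1$ identically in all four schedules, and it places $\sigma_1\sigma_2$
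identically in $S_C$ and $S_D$. Therefore
$$A(S_D)=A(S_A), \qquad B(S_D)=B(S_B), \qquad C(S_D)=C(S_C).$$
Lemmas~\ref{lem:room} and~\ref{lem:count}, with $r=0$, yield
$n+x-m\leq\lceil n/5\rceil+\lceil x/2\rceil$. Equivalently, the quantity
\begin{equation}\label{eq:delta}
\Delta \ =\ \lfloor x/2\rfloor-\lceil n/5\rceil-(m-n)
\end{equation}
is at most~0. We obtain a contradiction by choosing $n$ such that $\Delta>0$.

For $n=m$ we have $x=\lfloor m/2\rfloor$ and
\begin{equation}\label{eq:gap}
\Delta \ =\ \lfloor m/4\rfloor-\lceil m/5\rceil \ \geq\ \frac{m-3}{4}-\frac{m+4}{5}
\ =\ \frac{m-31}{20}.
\end{equation}
This is positive for all $m\geq 32$. For $m\in\{20,24,25,28,29,30\}$, direct evaluation gives
$\lfloor m/4\rfloor-\lceil m/5\rceil=1$. For $m=31$ we take $n=30$. Then $x=16$ and
$\Delta=8-6-1=1$. \hspace*{\fill}{$\Box$}
\end{proof}

\section{Lower bounds under resource augmentation}\label{sec:aug}

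By~(\ref{eq:gap}) the margin $\Delta$ grows linearly in $m$. We use this margin to handle
algorithms that have more machines than the optimum and that can postpone or revise some of their
decisions. Throughout this section the algorithm has $m+r$ machines, while $\opt(\sigma)$ still
refers to $m$ machines and is known in advance.

We call an algorithm {\em $d$-stable\/} if it has the following property. Whenever two job sequences
have the same optimum makespan and a common prefix, the two final schedules assign all but at most
$d$ jobs of this prefix to the same machines. An ordinary online algorithm is 0-stable.

\begin{theorem}\label{th:aug}
If $6r+4d<\lfloor m/4\rfloor-\lceil m/5\rceil$, then every $d$-stable algorithm using $m+r$
machines has a competitive ratio of at least $7/5$.
\end{theorem}
\begin{proof}
Let $n=m$, and suppose that the algorithm's final schedules $S_A,S_B,S_C,S_D$ all have a makespan of
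at most~6. A machine in $A(S_D)\setminus A(S_A)$ holds, in $S_D$, a job of $\sigma_1$ that lies on
another machine in $S_A$. There are at most $d$ such jobs, and each accounts for only one machine.
Hence $|A(S_D)|\leq|A(S_A)|+d$. In the same way $|B(S_D)|\leq|B(S_B)|+d$. Using the common prefix
$\sigma_1\sigma_2$ of $\sigma_C$ and $\sigma_D$ we also get $|C(S_D)|\leq|C(S_C)|+d$.
Lemmas~\ref{lem:room} and~\ref{lem:count} now imply
$$x-2r \ \leq\ 2(r+d)+(\lceil m/5\rceil+r+d)+(\lceil x/2\rceil+r+d).$$
Since $x-\lceil x/2\rceil=\lfloor m/4\rfloor$, it follows that
$\lfloor m/4\rfloor-\lceil m/5\rceil\leq 6r+4d$, contrary to the assumption. So one of the four
schedules has a makespan of at least~7, and Lemma~\ref{lem:opt} completes the proof.
\hspace*{\fill}{$\Box$}
\end{proof}

Stability covers the usual ways of relaxing the online constraint. With a {\em reordering buffer\/}
of size $b$, up to $b$ jobs that have arrived may remain unassigned~\cite{EOW}. With a
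{\em lookahead\/} of $l$, the algorithm sees the next $l$ jobs before they arrive. With $k$
{\em migrations\/}, it may reassign a job up to $k$ times in total over the whole
sequence~\cite{AH3}.

\begin{corollary}\label{cor:aug}
Consider a deterministic algorithm that knows the optimum makespan and has $r$ additional machines,
a buffer of size $b$, a lookahead of $l$ and $k$ migrations. If $6r+4b+4l+8k<(m-31)/20$, then its
competitive ratio is at least $7/5$. In particular this holds if $m\geq 300$ and
$r,b,l,k\leq m/500$.
\end{corollary}
\begin{proof}
Take two sequences with the same optimum and a common prefix. The two runs coincide until the
algorithm first sees what follows the prefix. At that moment at most $b+l$ jobs of the prefix are
unassigned, and the others are placed identically. Afterwards each run moves at most $k$ of the
placed jobs. Hence the algorithm is $(b+l+2k)$-stable, and Theorem~\ref{th:aug} applies
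by~(\ref{eq:gap}). For the last statement note that $22m/500<(m-31)/20$ if $m\geq 300$.
\hspace*{\fill}{$\Box$}
\end{proof}

The linear number of additional machines is best possible up to the constant factor. With $2m$
machines, {\em First-Fit\/} with capacity $\opt(\sigma)$ places all jobs. Indeed, any two of the
machines it opens have a combined load above $\opt(\sigma)$, so it opens fewer than $2m$.

Knowing the total processing time in addition to the optimum does not remove the lower bound
either. If $m$ is a multiple of~20 and $n=m$, then all four sequences have a total processing time
of exactly $5m$.

\section{Consequences for \MPS\ and \MPSO}\label{sec:mps}

Albers and Hellwig~\cite{AH} give, for every $0<\eps\leq 1$ and every $m$, a
$(4/3+\eps)$-competitive algorithm for \MPS\ that maintains $1/\eps^{O(\log(1/\eps))}$ schedules.
Together with Theorem~\ref{th:main} this yields the separation announced in the introduction.

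\begin{corollary}\label{cor:sep}
There is an absolute constant $K$ such that the following holds for all $m\geq 28$. Some algorithm
for MPS with at most $K$ schedules is $41/30$-competitive, whereas no algorithm for MPS$_{\rm opt}$
with one schedule is better than $42/30$-competitive.
\end{corollary}
\begin{proof}
Apply the cited result with $\eps=1/30$, and Theorem~\ref{th:main}. \hspace*{\fill}{$\Box$}
\end{proof}

A random choice of a single schedule cannot provide the same guarantee with high probability.

\begin{corollary}\label{cor:rand}
Let $m\geq 28$. For every randomized algorithm for MPS$_{\rm opt}$ with one schedule, there is a
fixed sequence $\sigma$ on which its makespan is at least $7/5\cdot\opt(\sigma)$ with probability
at least $1/4$.
\end{corollary}
\begin{proof}
Choose $n$ as in the proof of Theorem~\ref{th:main}. For every outcome of the random choices, that
proof shows that the makespan is at least~7 on one of the four sequences. Hence the four
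corresponding probabilities sum to at least~1. \hspace*{\fill}{$\Box$}
\end{proof}

Finally, the bound is tight for the processing times that it uses.

\begin{corollary}\label{cor:tight}
Let $m\geq 28$. On sequences in which all processing times are multiples of $\opt(\sigma)/5$, the
optimal competitive ratio for MPS$_{\rm opt}$ with one schedule is exactly $7/5$.
\end{corollary}
\begin{proof}
The four sequences belong to this class, which gives the lower bound. The algorithm of B\"ohm et
al.~\cite{BSSV} has a makespan of at most $3/2\cdot\opt(\sigma)$, for any $m$. With $\opt(\sigma)=5$
and integer processing times, its makespan is an integer not exceeding $7.5$ and hence at most~7.
\hspace*{\fill}{$\Box$}
\end{proof}

\end{document}
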